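\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Correlated Random Matching Markets:\\ The Uniform Market Has the Best Rank Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stable matchings between $n$ men and $n$ women, where the men draw their preference lists independently from one distribution and the women from another. Both distributions are arbitrary.

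We prove that, with high probability, the average ranks of the two sides have product at least $(1-o(1))n$ in every stable matching. Uniform preferences attain this value by Pittel's law of hyperbola, so no other distribution gives a better tradeoff between the sides. A version weighted by popularity also holds, and the tiered markets of~\cite{ABSTZ} attain it. Both bounds follow from one entropy inequality for stable matchings, which also covers many markets with personalized preferences. We further show that neither side can have average rank below $(1/2-o(1))\ln n$.
\end{abstract}

\section{Introduction}

Stable matching~\cite{GS} is the standard model of markets in which both sides choose, such as labor markets and college admissions. A basic measure of how well an agent does is their \emph{rank}, the position of their partner on their preference list. Random markets are the main tool for predicting ranks from the characteristics of a market.

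With $n$ agents on each side and uniformly random preferences, the answer is known. The average rank of the men ranges from about $\ln n$ to about $n/\ln n$ across stable matchings~\cite{Pit89}. In every stable matching, the average ranks of the two sides have product $(1+o(1))n$~\cite{Pit92}. This is the \emph{law of hyperbola}.

Real preferences are correlated. Ashlagi, Braverman, Saberi, Thomas and Zhao~\cite{ABSTZ} computed the man-optimal ranks when agents fall into a constant number of tiers and lists are sampled in proportion to bounded public scores. In their model, heterogeneity on one side always harms the other, and the product of the average ranks is at least $n$. This paper asks whether such a bound is a feature of one model or a law of stable matching. Could some other way of correlating tastes do better than the uniform market?

Formally, an \emph{i.i.d.\ market} is given by a distribution over orderings of the women and a distribution over orderings of the men. Each agent independently draws a list from the distribution for their side. We assume nothing about the distributions, and they may change with $n$. This covers unbounded public scores, Mallows preferences, common values with any i.i.d.\ noise, random tastes over fixed attributes, and mixtures of these. We show that, with high probability, the following hold for all stable matchings at once:
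\begin{enumerate}
\item (Theorem~\ref{thmHyperbola}.) The average ranks $R_M$ of the men and $R_W$ of the women satisfy
\[ R_M\cdot R_W\ge(1-o(1))\,n. \]
\item (Theorem~\ref{thmPopularity}.) Suppose each agent $v$ occupies each early position of a list with probability about $p_v/n$, where $p_v$ is bounded above and below. If $r_v$ is the rank of $v$, then
\[ \Big(\frac1n\sum_m p_mr_m\Big)\Big(\frac1n\sum_w p_wr_w\Big)\ge(1-o(1))\,n. \]
\item (Theorem~\ref{thmLog}.) Both $R_M$ and $R_W$ are at least $(1/2-o(1))\ln n$.
\end{enumerate}
Uniform markets attain result 1, and the man-optimal matching of every tiered market attains result 2. Result 3 is within a factor of two of the uniform value, and we do not determine its best constant.

\subparagraph*{Intuition and Observations.}
The following heuristic explains result 1. Fix positions $t$ and $s$. In an i.i.d.\ market, there is on average exactly one pair $(m,w)$ such that $w$ is $t$th on $m$'s list and $m$ is $s$th on $w$'s list. This count alone gives $R_MR_W=\Omega(n)$, but it loses a constant factor because it ignores stability.

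Such a pair can match only if neither member finds someone better. Suppose these two events were independent, with probabilities $S_m(t)$ and $S_w(s)$. A survival function evaluated at its own stopping time is roughly uniform on $[0,1]$, so its negative logarithm has mean $1$. The ranks $(t,s)$ of a random couple would therefore have entropy at least $\ln n+2$. But two positive variables with means $R_M$ and $R_W$ have entropy at most $\ln(R_MR_W)+2$.

Theorem~\ref{thmCost} is a rigorous form of this entropy bound, and it has three further consequences. First, unequal popularity has a price: it raises the bound on $R_MR_W$ by the ratio of arithmetic to geometric mean popularity on each side. Second, in the wider class of markets we call regular, the hyperbola can be beaten only through \emph{mutual} attraction, that is, by having more than one pair on average at some positions $(t,s)$. Third, a matching that attains the bound has a prescribed distribution of couples. This proves the conjecture of~\cite{ABSTZ} that match types concentrate in tiered markets (Corollary~\ref{corTypes}).

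\subparagraph*{Techniques.}
The independence assumed above is false in general, since correlated lists can give $m$ and $w$ overlapping sets of competitors. We replace it by negative correlation. An extra man makes $m$ less likely, and $w$ more likely, to find someone better. An extra woman does the opposite. A version of Harris's inequality turns this into the bound we need.

The main difficulty is that this argument needs an outcome which responds monotonically, and only slightly, to one extra agent. An arbitrary stable matching does neither. Indeed, one agent can change a balanced market completely~\cite{AKL}. We proceed in two steps. We first replace the given stable matching by a nearly stable one, of no greater cost, in which each agent's partner can be read from a bounded neighborhood. We then \emph{cut} a small random fraction of its couples, so that both members accept only better partners. The cuts steer deferred acceptance toward the chosen matching within a constant number of rounds. Finding them exposes very few lists, so the remaining lists are still independent.

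\subsection{Related literature}

The study of ranks in uniform markets goes back to~\cite{Wil,Knu,Pit89,Pit92}, and \cite{AKL} treats unequal sides. Popularity preferences are studied in~\cite{GMM,ABSTZ}, Mallows preferences in~\cite{HLM,Wang}, and random utilities with outside options in~\cite{Men}. The effects of correlated and of mutual preferences on ranks have been examined by simulation~\cite{CK,BK}.

Closest to our results is the work of Ashlagi, Braverman and Zhao~\cite{ABZ} on logit preferences with bounded personalized scores. They show that rescaled ranks are approximately exponential in every stable matching, and they obtain a form of the hyperbola. They also point to the maximum entropy property of the exponential distribution as the explanation. Their proof is a union bound based on Knuth's integral formula. It uses the logit form, and it relies on there being subexponentially many stable matchings, which fails in some i.i.d.\ markets~\cite{HLM}. We know of no earlier sharp bound on the tradeoff that holds for arbitrary distributions.

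When all women have the same list, deferred acceptance is open-address hashing~\cite{Knu}. For that case, Yao~\cite{Yao} proved that uniform lists asymptotically minimize the expected average rank at any fixed load. Theorem~\ref{thmLog} is an analogue for arbitrary women's preferences.

We borrow several tools. The rounding of a fractional matching by a common quantile is due to Teo and Sethuraman~\cite{TS}, and rests on the complementary slackness of~\cite{RRV}. The form of deferred acceptance that we use follows~\cite{Ada}. The correlation argument adapts~\cite{Har}, and the use of local neighborhoods is in the spirit of~\cite{AS}.

Section~\ref{secDefs} gives definitions, and Section~\ref{secLog} bounds the number of proposals. Section~\ref{secCost} presents the entropy inequality, and Section~\ref{secRanks} applies it to ranks and match types. The longer proofs are in the appendices.

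\section{Definitions and Preliminaries}\label{secDefs}

There are $n$ men and $n$ women, each with a complete strict list over the other side. For a pair $e=(m,w)$, let $t_e$ be the position of $w$ on $m$'s list, and $s_e$ the position of $m$ on $w$'s list. A matching is a set of disjoint pairs, called \emph{couples}. A pair \emph{blocks} it if both members prefer each other to their current situation, and it is \emph{stable} if no pair blocks it. The average ranks are
\[ R_M(\mu)=\frac1n\sum_{e\in\mu}t_e,\qquad R_W(\mu)=\frac1n\sum_{e\in\mu}s_e. \]

\begin{definition}
Consider a sequence of markets, indexed by $n$, in which all lists are independent. Let $\pi_v(t)$ be the probability that $v$ is in position at most $t$ on the list of a uniformly chosen agent on the other side. The market is \emph{regular} if there is a constant $C$ such that, for all $v$ and $t$, each individual agent has $v$ in position at most $t$ with probability at most $C\pi_v(t)$.
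\end{definition}

Every i.i.d.\ market is regular with $C=1$. A market is also regular if each side is split into groups of linear size, each with its own arbitrary distribution. So are the logit markets of~\cite{ABZ}. Note that the sum of $\pi_v(t)$ over one side is at most $t$.

\subsection{Deferred acceptance in rounds}

Our proofs use auxiliary markets with shortened lists. We view such a market as a bipartite graph, whose edges are the pairs who list each other. The woman-proposing procedure defines \emph{offered} edges $O_i$ and \emph{rejected} edges $X_i$ by $X_0=\emptyset$ and
\begin{align*}
O_i&=\{(m,w):\text{every edge that $w$ prefers to $(m,w)$ is in }X_i\},\\
X_{i+1}&=\{(m,w):\text{$m$ has an edge in $O_i$ that he prefers to }(m,w)\}.
\end{align*}
A woman is \emph{exhausted} in round $i$ if all her edges are in $X_i$. Whether an edge lies in $O_i$ or $X_i$ depends only on the agents within distance $2i+1$ of its woman. The man-proposing procedure is symmetric. The following facts are essentially standard, and we prove them in Appendix~\ref{appBasic}.

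\begin{lemma}\label{lemDA}
The following hold, also with the sides exchanged.
\begin{enumerate}
\item[(a)] The sets $O_i$ and $X_i$ increase with $i$. In the limit, $O\setminus X$ is the woman-optimal stable matching. It matches exactly the men who have an offer and the women who are not exhausted.
\item[(b)] Adding a woman, or adding edges at the bottom of a woman's list, can only enlarge $O_i$ and $X_i$ on the old edges. Adding a man can only shrink them, and leaves them unchanged if he has no edge in $O_i$.
\item[(c)] If there are $N$ edges, then at most $N/L$ women first become exhausted after round $L$.
\item[(d)] All stable matchings match the same agents. Adding one agent changes the matched status of at most one other agent.
\end{enumerate}
\end{lemma}

\subparagraph*{Notation.}
``With high probability'' means with probability tending to $1$ as $n\to\infty$. The number $\epsilon\in(0,1)$ is an arbitrary constant. For a function $f$ on pairs and a set $\mu$ of pairs, we write $f(\mu)=\sum_{e\in\mu}f_e$.

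\section{The Total Number of Proposals}\label{secLog}

The number of proposals in man-proposing deferred acceptance is the total rank of the men. For general lists it is not a coupon collector, because a man's earlier proposals may determine his later ones. A logarithmic lower bound holds nonetheless.

\begin{theorem}\label{thmLog}
Consider a regular market and integers $\ell\to\infty$ with $\ell\le\sqrt n$. With high probability, every stable matching $\mu$ satisfies
\[ \frac1n\sum_{e\in\mu}\min(t_e,\ell)\ge(1-\epsilon)\ln\ell. \]
In particular, $R_M(\mu)\ge(1/2-\epsilon)\ln n$. This remains true if the women's lists are replaced by arbitrary fixed lists.
\end{theorem}

The bound on capped ranks is sharp. Give the men uniform lists and the women a common list. The $j$th man from the bottom then has expected rank $(n+1)/(j+1)$, so the expected capped average is at most $\ln\ell+O(1)$.

The proof, in Appendix~\ref{appLog}, closes a few random women and stops each man at the first closed woman he reaches. The number of men reaching a closed woman is approximately a mixture of Poisson variables. If proposals were scarce, too many of these women would be reached by nobody.

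\section{The Cost of a Stable Matching}\label{secCost}

Fix real sequences $a,b\to\infty$ with $ab=n$. They are the scales of the men's and the women's ranks.

\begin{definition}
A \emph{cost} is a deterministic function $c(m,w,t,s)$, which may depend on $n$, such that for some constant $\kappa>0$,
\[ \kappa\Big(\frac ta+\frac sb\Big)-\frac1\kappa\le c(m,w,t,s)\le\frac1\kappa\Big(1+\frac ta+\frac sb\Big). \]
For $e=(m,w)$, write $c_e=c(m,w,t_e,s_e)$. Let $Z(c)=\E\sum_e\exp(-c_e)$, summing over all $n^2$ pairs.
\end{definition}

\begin{theorem}\label{thmCost}
Consider a regular market and a cost with $Z(c)\le(1+o(1))n$. For large $n$, with probability at least $1-n^{-1/2}$, every stable matching $\mu$ satisfies
\[ c(\mu)\ge(2-\epsilon)n. \]
For any fixed sequence $d=o(n)$, this holds even if any $d$ or fewer couples are discarded from $\mu$.
\end{theorem}

The rest of this section proves the theorem from three propositions. The first finds a local matching, the second shows that cutting its couples works, and the third carries out the entropy calculation.

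\subsection{Local matchings}

For an integer $k\ge1$, call a man $m$ \emph{$k$-light} if $\pi_m(jb)\le kj^3/a$ for all integers $j\ge1$. Call a woman $w$ $k$-light if $\pi_w(ja)\le kj^3/b$ for all such $j$. By Markov's inequality, at most $\sum_jn/(kj^2)\le2n/k$ agents on each side are not $k$-light.

Let $G_k$ be the graph of pairs $e$ of $k$-light agents with $t_e\le ka$ and $s_e\le kb$. These graphs increase with $k$. Given a man's list, he has at most $ka$ possible neighbors in $G_k$, and each is a neighbor with probability at most $Ck^4/a$. The same holds for women with $b$ in place of $a$. So every agent has expected degree at most $Ck^5$, whatever their own list.

The \emph{ball} $B_k(v,r)$ consists of the agents within distance $r$ of $v$ in $G_k$, together with their lists.

\begin{lemma}\label{lemLocal}
Fix $k$ and $r$. Every moment of the number of agents in $B_k(v,r)$ is bounded uniformly in $v$ and $n$. Suppose $Y=|G_k|$, or $Y=\sum_vY_v$ where the $Y_v$ are uniformly bounded and $Y_v$ is determined by $B_k(v,r)$ and by independent marks on its agents. Then $\E[Y\mid\cE]=\E Y+O(n^{3/4})$ for every event $\cE$ with $\P(\cE)\ge n^{-1/2}$.
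\end{lemma}

The proof is in Appendix~\ref{appBasic}.

Now suppose that Theorem~\ref{thmCost} fails. Restrict to an infinite set of $n$ for which the event $\cE$ that some stable matching violates it has probability above $n^{-1/2}$. On $\cE$, choose such a matching $\mu$ as a function of the lists. Write $\P^*$ and $\E^*$ for probability and expectation given $\cE$.

It is convenient to add $\lambda=1/\kappa$ to the cost. From now on, then, $c\ge\kappa(t/a+s/b)$ and $Z(c)\le(1+o(1))\exp(-\lambda)n$. Apart from $o(n)$ discarded couples, $\mu$ costs at most $(2+\lambda-\epsilon)n$. By Markov's inequality, and because $c$ is bounded on $G_j$, there is a constant $C_0$ such that for every fixed $j$ and large $n$,
\begin{equation}\label{eqTight}
|\mu\setminus G_j|\le C_0n/j,\qquad c(\mu\cap G_j)\le(2+\lambda-\epsilon/2)n\qquad\text{on }\cE.
\end{equation}

Let $\theta$ be uniform on $(0,1)$ and independent of the lists.

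\begin{proposition}\label{propLocal}
For every $\gamma>0$, there are constants $k,r$ and a matching $\nu\subseteq G_k$, defined for all lists and all $\theta$, such that the following hold for large $n$ along a subsequence.
\begin{enumerate}
\item[(a)] The partner of a man $m$ in $\nu$, if any, is determined by $\theta$ and $B_k(m,r)$.
\item[(b)] $\E^*|\nu|\ge(1-\gamma)n$ and $\E^*c(\nu)\le(2+\lambda-\epsilon/2)n$.
\item[(c)] For every $\eta>0$, there are a constant $K\ge k$ and a matching $\nu'\subseteq G_K$, stable among the agents it covers, with $\E^*|\nu'|\ge(1-\eta)n$ and $\E^*|\nu\setminus\nu'|\le\gamma n$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{appLocal}. It is important that $\eta$ can be chosen after $k$ and $r$.

\subsection{Cutting couples}

To \emph{cut} a couple $(m,w)$, delete $w$ and everyone below her from $m$'s list, and delete $m$ and everyone below him from $w$'s list. Mark each man with a constant probability $\delta$, independently of everything else. The \emph{cut market} is obtained from $G_K$ by cutting the couples of $\nu$ whose man is marked.

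\begin{definition}
Fix a number of rounds $L$. A couple $e\in\nu$ is \emph{sound} if the following holds in the cut market with $e$ cut as well. In round $L$ of each of the two procedures, the proposing member of $e$ is exhausted and the other member has no offer.
\end{definition}

\begin{proposition}\label{propCut}
For every $\delta\in(0,1)$, there are constants $K\ge k$ and $L$ such that, for large $n$, the $\E^*$-expected number of unsound couples is at most $11\gamma n$.
\end{proposition}

The proof is in Appendix~\ref{appCut}. Next we identify the agents about whom the cuts reveal little. Let $V_1$ be the set of agents within distance $r$ of a marked man in $G_k$, and $V_0$ the set of those within distance $r-1$. An agent $v\notin V_1$ is \emph{free} if a freshly drawn list for $v$ would join $v$ to $V_0$ in $G_k$ with probability at most $1/2$. These probabilities sum over $v$ to at most $Ck^5|V_0|$. So the expected number of agents who are not free is at most
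\begin{equation}\label{eqFree}
(1+2Ck^5)\,\E|V_1|=O(\delta n),
\end{equation}
where the implied constant depends only on $C$, $k$ and $r$. Call a couple of $\nu$ \emph{good} if it is sound and both its members are free.

\begin{proposition}\label{propEntropy}
Let the expected number of good couples be $n-D$, where the expectation is not conditioned on $\cE$. For every constant $h>0$,
\[ \E c(\nu)\ge\big(2+\lambda-2\exp(-h)\big)n-(1+\lambda+2h)D-o(n). \]
\end{proposition}

The proof is in Appendix~\ref{appEntropy}.

\begin{proof}[Proof of Theorem~\ref{thmCost}]
Choose $h$ with $2\exp(-h)<\epsilon/8$, and then $\gamma$ with $14\gamma(1+\lambda+2h)<\epsilon/8$. Take $\nu$ from Proposition~\ref{propLocal}. Choose $\delta$ so that \eqref{eqFree} is at most $\gamma n$, and take $K$ and $L$ from Proposition~\ref{propCut}.

Consider $|\nu|$, $c(\nu)$ and the number of unsound couples. For each $\theta$, all three are sums of bounded functions of marked balls of bounded radius in $G_K$. By Lemma~\ref{lemLocal}, their expectations under $\E$ and $\E^*$ differ by $o(n)$. Hence $D\le14\gamma n$ and $\E c(\nu)\le(2+\lambda-\epsilon/2+o(1))n$. But Proposition~\ref{propEntropy} gives $\E c(\nu)\ge(2+\lambda-\epsilon/4-o(1))n$, a contradiction.
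\end{proof}

\section{Ranks of the Two Sides and the Distribution of Match Types}\label{secRanks}

\subsection{The hyperbola}

Say that a market has \emph{reciprocity at most $\rho$} if, for all positions $t$ and $s$, the expected number of pairs $e$ with $(t_e,s_e)=(t,s)$ is at most $\rho$. In an i.i.d.\ market this expectation is
\[ \sum_{m,w}\P(\text{$w$ is $t$th on a man's list})\,\P(\text{$m$ is $s$th on a woman's list})=1. \]

\begin{theorem}\label{thmHyperbola}
In any i.i.d.\ market, with high probability every stable matching $\mu$ satisfies
\[ R_M(\mu)\,R_W(\mu)\ge(1-\epsilon)n. \]
In a regular market with reciprocity at most a constant $\rho$, the same holds with $n/\rho$ in place of $n$.
\end{theorem}

\begin{proof}
For any scales $a,b$, the cost $c=\sqrt\rho\,(t/a+s/b)$ has
\[ Z(c)\le\rho\sum_{t,s\ge1}\exp\big(-\sqrt\rho\,(t/a+s/b)\big)\le ab=n. \]
Consider the $O(\ln n)$ values of $a$ that are powers of $1+\epsilon/4$ and satisfy $a,\,n/a\ge\frac14\ln n$. Apply Theorem~\ref{thmCost} to the value with the largest failure probability for each $n$, and take a union bound. With high probability, every stable matching costs at least $(2-\epsilon/4)n$ for all these values of $a$. By Theorem~\ref{thmLog}, with high probability it also has $R_M,R_W\ge\frac13\ln n$.

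Suppose that such a matching has $\rho R_MR_W<(1-\epsilon)n$. Put $a_0=\sqrt{nR_M/R_W}$. Since $\rho\ge1$, we have $a_0\ge R_M$ and $n/a_0\ge R_W$. So one of our values $a$ is within a factor $1+\epsilon/4$ of $a_0$. For this value the cost is at most $2(1+\epsilon/4)\sqrt{1-\epsilon}\,n\le(2-\epsilon/2)n$, a contradiction.
\end{proof}

The bound is attained for every integer $\rho$. Split the market into $\rho$ balanced communities of equal size, whose members list their own community first in uniformly random order, and apply~\cite{Pit92} to each.

\begin{remark}
The i.i.d.\ case extends to sides of sizes $n$ and $n-d$ with $1\le d=o(n)$, averaging over matched agents. Add $d$ dummy agents to the short side, ranked last by everyone, with lists from that side's distribution. Every stable matching extends to the enlarged market, and Theorem~\ref{thmCost} lets us discard the dummy couples. Theorem~\ref{thmLog} with $\ell=\lfloor\sqrt{n/d}\rfloor$ shows that both remaining average ranks are at least $\frac13\ln\ell$. The proof above then applies with $\frac14\ln\ell$ as the lower limit on $a$ and $n/a$.
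\end{remark}

\subsection{Rank and popularity}

Let $p_v$ be deterministic numbers bounded between two positive constants. An i.i.d.\ market has \emph{popularity at most $p$} if, for every sequence $t=o(n)$, each agent $v$ occupies each of the first $t$ positions of a list with probability at most $(1+o(1))p_v/n$, uniformly in $v$ and the position. In a tiered market, this holds with $p_v$ equal to the score of $v$ divided by the mean score on $v$'s side.

\begin{theorem}\label{thmPopularity}
Consider an i.i.d.\ market with popularity at most $p$, and deterministic weights $\omega_v$ bounded between two positive constants. With high probability, the ranks $r_v$ in every stable matching satisfy
\[ \Big(\frac1n\sum_m\omega_mr_m\Big)\Big(\frac1n\sum_w\omega_wr_w\Big)\ge(1-\epsilon)\,n\prod_v\Big(\frac{\omega_v}{p_v}\Big)^{1/n}, \]
where the product is over all $2n$ agents.
\end{theorem}

\begin{proof}
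Both sides scale in the same way with $\omega$, so we may assume that the product is $1$. Let
\[ c=\omega_m\frac ta+\omega_w\frac sb+\ln\frac{p_mp_w}{\omega_m\omega_w},\qquad y=\sqrt{\min(a,b)}. \]
Positions with $t>ay$ or $s>by$ contribute $o(n)$ to $Z(c)$, because the reciprocity is $1$. The other positions are $o(n)$. From these, each pair $(m,w)$ contributes at most
\begin{equation}\label{eqPair}
(1+o(1))\,\frac{p_mp_w}{n^2}\cdot\frac{\omega_m\omega_w}{p_mp_w}\cdot\frac a{\omega_m}\cdot\frac b{\omega_w}=\frac{1+o(1)}n.
\end{equation}
So $Z(c)\le(1+o(1))n$. The logarithmic terms sum to zero over any perfect matching. Now choose $a$ as in the proof of Theorem~\ref{thmHyperbola}, using that both weighted average ranks are $\Omega(\ln n)$.
\end{proof}

Taking $\omega=1$ gives $R_MR_W\ge(1-\epsilon)n/(g_Mg_W)$, where $g_M$ and $g_W$ are the geometric means of popularity on the two sides. If popularity has mean $1$ on each side, and has variance bounded away from zero on either, then every stable matching lies above the hyperbola by a constant factor.

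Taking $\omega=p$ gives result 2 of the introduction. To see that it is tight, we restate the two rank theorems of~\cite{ABSTZ}. In a tiered market with scores $\alpha$ for the women and $\beta$ for the men, let bars denote averages over agents, and put
\begin{equation}\label{eqTiered}
a=\frac{\overline\alpha\,\ln n}{\alpha_{\min}\,\overline\beta\;\overline{\beta^{-1}}},\qquad b=\frac na.
\end{equation}
With high probability, in the man-optimal matching, each tier of men with popularity $p$ has average rank $(1+o(1))a/p$. Each tier of women with popularity $p$ has average rank $(1+o(1))b/p$. So the weighted product is $(1+o(1))n$, the least possible for any i.i.d.\ market with these popularities.

\subsection{The distribution of match types}

\begin{theorem}\label{thmEquality}
Consider a regular market and a cost with $Z(c)\le(1+o(1))n$. Let $f(m,w,t,s)$ be deterministic with $|f|\le1$, and put $\bar f=n^{-1}\E\sum_ef_e\exp(-c_e)$. With high probability, every stable matching with $c(\mu)\le(2+\epsilon^2)n$ has $|f(\mu)/n-\bar f|\le3\epsilon$.
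\end{theorem}

\begin{proof}
Let $y=\epsilon\bar f+\epsilon^2$ and $c'=c-\epsilon f+y$. Since $\exp(\epsilon f)\le1+\epsilon f+\epsilon^2$, we have
\[ Z(c')\le(1+y)\exp(-y)\,n+o(n)\le(1+o(1))n. \]
Theorem~\ref{thmCost} gives $c'(\mu)\ge(2-\epsilon^2)n$, which implies $f(\mu)/n\le\bar f+3\epsilon$. Now repeat with $-f$.
\end{proof}

The expected version of the next statement is proved in~\cite{ABSTZ}, where concentration is conjectured.

\begin{corollary}\label{corTypes}
In a tiered market, consider a tier of $xn$ men and a tier of $yn$ women. With high probability, the man-optimal matching has $(xy+o(1))n$ couples between them.
\end{corollary}

\begin{proof}
Use the scales \eqref{eqTiered} and the cost $c=p_mt/a+p_ws/b$, so that $c(\mu)=(2+o(1))n$ with high probability. Let $f$ be the indicator of the two tiers. By \eqref{eqPair}, $\bar f\le xy+o(1)$, so Theorem~\ref{thmEquality} gives the upper bound. The upper bounds for all pairs of tiers add up to $(1+o(1))n$, so each is attained.
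\end{proof}

\section{Summary}

The law of hyperbola is a sharp lower bound for every market in which the agents on each side draw their lists from a common distribution. The rank formulas for tiered markets are equality cases of its weighted form.

Several questions remain. The smallest average rank that one side can achieve lies between about $\frac12\ln n$ and $\ln n$, and we have not closed this gap. Our proof gives no rate for the $o(1)$ term. It also does not cover linear imbalance or many-to-one markets.

\begin{thebibliography}{ABS+21}

\bibitem[ABS+21]{ABSTZ} I. Ashlagi, M. Braverman, A. Saberi, C. Thomas, and G. Zhao. Tiered random matching markets: Rank is proportional to popularity. In \emph{ITCS}, 2021. arXiv:2009.05124.

\bibitem[ABZ23]{ABZ} I. Ashlagi, M. Braverman, and G. Zhao. Welfare distribution in two-sided random matching markets. arXiv:2302.08599, 2023.

\bibitem[Ada00]{Ada} H. Adachi. On a characterization of stable matchings. \emph{Economics Letters}, 68(1):43--49, 2000.

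\bibitem[AKL17]{AKL} I. Ashlagi, Y. Kanoria, and J. D. Leshno. Unbalanced random matching markets: The stark effect of competition. \emph{Journal of Political Economy}, 125(1):69--98, 2017.

\bibitem[AS04]{AS} D. Aldous and J. M. Steele. The objective method: Probabilistic combinatorial optimization and local weak convergence. In \emph{Probability on Discrete Structures}, pages 1--72. Springer, 2004.

\bibitem[BK10]{BK} J. W. Boudreau and V. Knoblauch. Marriage matching and intercorrelation of preferences. \emph{Journal of Public Economic Theory}, 12(3):587--602, 2010.

\bibitem[BLM13]{BLM} S. Boucheron, G. Lugosi, and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[CK07]{CK} O. B. Celik and V. Knoblauch. Marriage matching with correlated preferences. Economics Working Paper 2007-16, University of Connecticut, 2007.

\bibitem[GMM19]{GMM} H. Gimbert, C. Mathieu, and S. Mauras. Two-sided matching markets with correlated random preferences. arXiv:1904.03890, 2019.

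\bibitem[GS62]{GS} D. Gale and L. S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem[Har60]{Har} T. E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proceedings of the Cambridge Philosophical Society}, 56:13--20, 1960.

\bibitem[HLM23]{HLM} C. Hoffman, A. Levy, and E. Mossel. Stable matchings with correlated preferences. Preprint, 2023.

\bibitem[Knu76]{Knu} D. E. Knuth. \emph{Mariages Stables}. Presses de l'Universit\'e de Montr\'eal, 1976.

\bibitem[Men15]{Men} K. Menzel. Large matching markets as two-sided demand systems. \emph{Econometrica}, 83(3):897--941, 2015.

\bibitem[MW70]{MW} D. G. McVitie and L. B. Wilson. Stable marriage assignment for unequal sets. \emph{BIT}, 10(3):295--309, 1970.

\bibitem[Pit89]{Pit89} B. Pittel. The average number of stable matchings. \emph{SIAM Journal on Discrete Mathematics}, 2(4):530--549, 1989.

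\bibitem[Pit92]{Pit92} B. Pittel. On likely solutions of a stable marriage problem. \emph{Annals of Applied Probability}, 2(2):358--401, 1992.

\bibitem[RRV93]{RRV} A. E. Roth, U. G. Rothblum, and J. H. Vande Vate. Stable matchings, optimal assignments, and linear programming. \emph{Mathematics of Operations Research}, 18(4):803--828, 1993.

\bibitem[TS98]{TS} C.-P. Teo and J. Sethuraman. The geometry of fractional stable matchings and its applications. \emph{Mathematics of Operations Research}, 23(4):874--891, 1998.

\bibitem[Wan26]{Wang} B. Wang. Random matching markets with correlated preferences. arXiv:2603.24526, 2026.

\bibitem[Wil72]{Wil} L. B. Wilson. An analysis of the stable marriage assignment algorithm. \emph{BIT}, 12(4):569--575, 1972.

\bibitem[Yao85]{Yao} A. C. Yao. Uniform hashing is optimal. \emph{Journal of the ACM}, 32(3):687--693, 1985.

\end{thebibliography}

\appendix

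\section{Missing proofs of the basic lemmas}\label{appBasic}

\begin{proof}[Proof of Lemma~\ref{lemDA}]
(a) Both updates are monotone, so the sets increase. In the limit, $O\setminus X$ consists of the best offer of each man who has one. It also consists of the best unrejected edge of each woman who has one. Hence it is a matching. Any other edge is rejected, so that its man has a better partner, or is not offered, so that its woman does. This proves stability.

For optimality, suppose that $X_i$ is disjoint from a stable matching $\mu$. If an edge of $\mu$ were in $X_{i+1}$, the better offer held by its man would block $\mu$. So no edge of $\mu$ is ever rejected.

(b) All three claims follow by induction on $i$. New edges at the bottom of a woman's list add no conditions for old offers, and can only cause more rejections. A new man adds conditions for old offers, and rejects no old edge. Suppose his edge to $w$ is the only reason that some old edge of $w$ is not offered. Then every edge that $w$ prefers to him is rejected, so he has an offer.

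(c) Let $N_i$ count the women whose best edge outside $X_i$ lies in $X_{i+1}$. Since $\sum_iN_i\le N$, some $i<L$ has $N_i\le N/L$. The other women who are not exhausted in round $i$ make the best offers of distinct men, and these men end up matched. So at most $N_i$ women become exhausted later.

(d) The first statement is from~\cite{MW}. When a woman is added, (a) and (b) show that matched men stay matched and unmatched women stay unmatched. The two sides have equally many matched agents, so at most one old agent changes status. Adding a man is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemLocal}]
A given rooted tree with $i$ edges has at most $(Ck^5)^i$ copies in $G_k$ rooted at $v$, in expectation. To see this, remove one leaf at a time, and use that its list is independent of the other lists in the copy. Any $q$ agents of $B_k(v,r)$ lie with $v$ in a tree with at most $qr$ edges. This bounds the $q$th moment.

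The Efron--Stein inequality~\cite{BLM} bounds $\Var Y$ by half the sum, over agents $v$, of the expected squared change in $Y$ when the list and mark of $v$ are resampled. Resampling changes only the edges at $v$, and the terms $Y_u$ with $u$ in the old or new ball around $v$. So $\Var Y=O(n)$. Finally, $|\E[Y\mid\cE]-\E Y|\le\sqrt{\Var Y/\P(\cE)}$.
\end{proof}

\section{Lower bound on the number of proposals}\label{appLog}

\begin{proof}[Proof of Theorem~\ref{thmLog}]
Fix the women's lists. It suffices to treat the man-optimal matching. Let $N_w$ count the men who have $w$ among their first $\ell$ entries and weakly prefer her to their partner. Then $\sum_wN_w$ is the capped total rank. Choose constants $1-\epsilon=z_0<z_1<z_2<z_3<1$. We must show that the event $\cE=\{\sum_wN_w\le z_0n\ln\ell\}$ has probability $o(1)$.

Put $\delta=\ell^{-z_3}$. Call $w$ \emph{ordinary} if $\pi_w(\ell)\le(\ln\ell)/\ell$. All but $\ell^2/\ln\ell=o(n)$ women are ordinary.

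\emph{An auxiliary market.} Independently, make each man \emph{absent} and each woman \emph{closed} with probability $\delta$. Let $U$ be the set of closed women. An absent man has an empty list. A present man keeps only his first $\ell$ entries, and stops just before the first closed woman among them, if there is one. He \emph{reaches} that woman if he is unmatched in the stable matchings of this market. Let $Y_w$ count the men who reach $w\in U$, and let $V$ count all unmatched men.

By Lemma~\ref{lemDA}(b), the original partner of an unmatched man lies beyond his shortened list. So $Y_w\le N_w$. Also, $V$ is at most the number of absent men, plus the number of men with original rank above $\ell$, plus $\sum_{w\in U}N_w$. Given any lists in $\cE$, this sum has mean at most $3\delta n\ln\ell$. Hence the event $\mathcal V=\{V\le\delta n\ln^2\ell\}$ has conditional probability $1-o(1)$.

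On $\cE$, at least $(1-z_0/z_1)n$ women have $N_w\le z_1\ln\ell$. Write $\phi=(1-z_0/z_1)\P(\cE)$. Since $\delta n\to\infty$, we obtain
\begin{equation}\label{eqFew}
\E\big[\one_{\mathcal V}\cdot\#\{\text{ordinary }w\in U:Y_w\le z_1\ln\ell\}\big]\ge(\phi-o(1))\,\delta n.
\end{equation}

\emph{Many closed women are not reached.} Condition on $U$, on the set $M_1$ of matched men, and on their lists. This determines $V$. Run the usual woman-proposing algorithm with every man outside $M_1$ rejecting all proposals, and let $Q_m$ be the set of women who propose to $m$. The matched set is $M_1$ exactly when this run matches all of $M_1$ and the shortened list of each other man $m$ avoids $Q_m$. So the lists and absences of the unmatched men are conditionally independent. Each man is conditioned on an event that includes being absent, and hence has probability at least $\delta$.

For ordinary $w\in U$, it follows that $Y_w$ is conditionally a sum of independent indicators, each of mean at most $C\ln\ell/(\delta\ell)=o(1)$. Let $\Lambda_w$ be its conditional mean. If $\Lambda_w>z_2\ln\ell$, then $Y_w\le z_1\ln\ell$ has conditional probability $o(1)$, by Chebyshev's inequality. Otherwise, $Y_w=0$ has conditional probability at least $\ell^{-z_2-o(1)}$. So \eqref{eqFew} gives
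\begin{equation}\label{eqZero}
\E\big[\one_{\mathcal V}\cdot\#\{w\in U:Y_w=0\}\big]\ge(\phi-o(1))\,\delta n\,\ell^{-z_2-o(1)}.
\end{equation}

\emph{Few closed women are not reached.} Suppose $w\in U$ and $Y_w=0$, and reopen $w$. Only the lists of matched men get longer. So the same matching is still stable, $w$ is unmatched, and $V$ is unchanged. Therefore
\[ \P(w\in U,\ Y_w=0,\ \mathcal V)\le\frac\delta{1-\delta}\,\P(w\notin U,\ w\text{ is unmatched},\ \mathcal V). \]
There are $V$ unmatched women. Summing over $w$, the left side of \eqref{eqZero} is at most $2\delta^2n\ln^2\ell=\delta n\,\ell^{-z_3+o(1)}$. Since $z_3>z_2$, we conclude that $\phi\to0$.
\end{proof}

\section{Finding a local matching}\label{appLocal}

\begin{proof}[Proof of Proposition~\ref{propLocal}]
Let $k,r\ge1$. For an agent $v$ and a pair $e$ containing $v$, define
\begin{align*}
F_v^-(e)&=\P^*\big(\text{$v$ strictly prefers their couple in $\mu$ to $e$}\mid B_k(v,r)\big),\\
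F_v^+(e)&=\P^*\big(\text{$v$ weakly prefers their couple in $\mu$ to $e$}\mid B_k(v,r)\big).
\end{align*}
As $e$ runs down the list of $v$, the intervals $(F_v^-(e),F_v^+(e)]$ partition $(0,1]$. For a ball that cannot occur on $\cE$, use any such partition. Then
\[ \nu_{k,r}=\big\{e=(m,w)\in G_k:\ \theta\in(F_m^-,F_m^+]\text{ and }1-\theta\in(F_w^-,F_w^+]\big\} \]
is a matching. We call $F_m^\pm(e)$ and $F_w^\pm(e)$ the four \emph{endpoints} of $e$.

\emph{Step 1: choosing the radius.} For $j\le k$, let $Q_j(k,r)$ be $1/n$ times the $\E^*$-expected sum, over $e\in G_j$, of the squares of the four endpoints. By Lemma~\ref{lemLocal}, it is bounded by a constant depending only on $j$. Pass to a subsequence of $n$ along which all these quantities converge.

Balls carry more information as $k$ and $r$ grow, and the ball of either member of $e$ determines whether $e\in G_j$. Martingale increments are orthogonal. So increasing $k$ or $r$ increases $nQ_j$ by exactly the expected sum of the squared changes of the endpoints on $G_j$.

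For $e=(m,w)\in G_k$, let $\tilde F_m^\pm$ and $\tilde F_w^\pm$ be the same probabilities conditioned on both $B_k(m,r)$ and $B_k(w,r)$. Let $\Delta_e$ be the sum of the four differences $|\tilde F-F|$. On the event $e\in G_k$, each of $B_k(m,r+1)$ and $B_k(w,r+1)$ determines both smaller balls. Hence
\[ \E^*\sum_{e\in G_k}\Delta_e^2\le4n\big(Q_k(k,r+1)-Q_k(k,r)\big). \]
The limiting values of $Q_k(k,r)$ are bounded and increasing in $r$. By Cauchy--Schwarz, we can therefore choose increasing radii $r_k$ such that, at radius $r_k$ and for large $n$,
\begin{equation}\label{eqDelta}
\E^*\sum_{e\in G_k}\Delta_e\le n/k.
\end{equation}
Use these radii from now on, and write $\nu_k=\nu_{k,r_k}$.

\emph{Step 2: most agents are matched.} For $e\in G_k$, let $x_e=\tilde F_m^+-\tilde F_m^-=\tilde F_w^+-\tilde F_w^-$. This is the conditional probability that $e\in\mu$. Since $e$ does not block $\mu$,
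\[ \tilde g_e:=\tilde F_m^-+\tilde F_w^+-1=\tilde F_m^++\tilde F_w^--1\ge0. \]
The intervals $(\tilde F_m^-,\tilde F_m^+]$ and $[1-\tilde F_w^+,1-\tilde F_w^-)$ both have length $x_e$, and are offset by $\tilde g_e$. Their overlap has length $x_e-\min(x_e,\tilde g_e)$. So the probability over $\theta$ satisfies
\begin{equation}\label{eqRound}
\P_\theta(e\in\nu_k)\ge x_e-\sqrt{x_e\tilde g_e}-\Delta_e.
\end{equation}

For every pair $e$, put $g_e=\frac12(F_m^-+F_m^++F_w^-+F_w^+)-1\in[-1,1]$. Given $B_k(v,r_k)$, the matching $\mu$ selects each interval of $v$ with probability equal to its length. So the selected midpoint has mean $1/2$, and $\E^*g(\mu)=0$. On $G_k$ we have $|g_e-\tilde g_e|\le\Delta_e$. By \eqref{eqTight} and \eqref{eqDelta},
\[ \E^*\sum_{e\in G_k}x_e\tilde g_e=\E^*\tilde g(\mu\cap G_k)\le\E^*|\mu\setminus G_k|+\frac nk\le\frac{(C_0+1)n}k. \]
Now sum \eqref{eqRound} over $G_j$ and apply Cauchy--Schwarz. For $k$ large in terms of $j$, this gives
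\begin{equation}\label{eqCover}
\E^*|\nu_k\cap G_j|\ge\Big(1-\frac{C_0}j\Big)n-\sqrt{\E^*|G_j|\cdot\frac{(C_0+1)n}k}-\frac nk\ge\Big(1-\frac{2C_0}j\Big)n.
\end{equation}

\emph{Step 3: few pairs block.} Suppose that $m$ and $w$ are covered by $\nu_k$ and that $e=(m,w)$ blocks it. Then $e\in G_k$, $\theta>F_m^+(e)$ and $1-\theta>F_w^+(e)$. Since $\tilde F_m^++\tilde F_w^+\ge1$, this has probability at most $\Delta_e$ over $\theta$. Delete from $\nu_k$ every couple that meets such a blocking pair, and call the result $\nu_k'$. It is stable among the agents it covers, and $\E^*|\nu_k\setminus\nu_k'|\le2n/k$.

\emph{Step 4: fixing the matching.} Choose $j\ge2C_0/\gamma$, and let $j\le k\le K$. An edge of $G_j$ lies in $\nu_k\setminus\nu_K$ only if $\theta$ or $1-\theta$ falls between the two values of one of its endpoints. The limiting values of $Q_j(k,r_k)$ converge as $k\to\infty$. So, by Cauchy--Schwarz, we can choose $k$ such that \eqref{eqCover} holds and, for every fixed $K\ge k$ and large $n$,
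\[ \E^*|(\nu_k\setminus\nu_K)\cap G_j|\le\gamma n/2. \]

Set $\nu=\nu_k\cap G_j$ and $r=r_k+1$. Then (a) and the first part of (b) hold. For the cost, note that $\P_\theta(e\in\nu)\le\P^*(e\in\mu\mid B_k(m,r_k))$, and that this ball determines $c_e\one[e\in G_j]\ge0$. So $\E^*c(\nu)\le\E^*c(\mu\cap G_j)$, and \eqref{eqTight} applies. For (c), take $\nu'=\nu_K'$ with $K$ large. Its size is controlled by Step 3 and by \eqref{eqCover}, applied with a larger value of $j$.
\end{proof}

\section{Most couples are sound}\label{appCut}

\begin{proof}[Proof of Proposition~\ref{propCut}]
Take $K$ and $\nu'$ from Proposition~\ref{propLocal}(c) with $\eta=\delta\gamma/2$. Call a cut couple \emph{wrong} if it is not in $\nu'$. Let $J$ consist of the agents not covered by $\nu'$, together with both members of each couple of $\nu'$ that meets a wrong couple. The marks are independent of $\nu$ and $\nu'$, so
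\[ \E^*|J|\le2\eta n+4\delta\gamma n=5\delta\gamma n. \]

Remove $J$ from the cut market. The remaining uncut couples of $\nu'$ form a stable matching. Indeed, a remaining cut agent lists only those preferred to their partner in $\nu'$, so any blocking pair would also block $\nu'$. In this matching, all cut agents are unmatched. Now restore $J$ one agent at a time. By Lemma~\ref{lemDA}(d), at most $2|J|$ cut agents are matched in the stable matchings of the cut market.

Consider a cut couple with both members unmatched. In each procedure, its receiving member never has an offer, and its proposing member is eventually exhausted. So the couple is sound unless one of its members becomes exhausted only after round $L$. By Lemma~\ref{lemDA}(c), at most $2|J|+2|G_K|/L$ cut couples are unsound. For a large constant $L$, this has $\E^*$-expectation at most $11\delta\gamma n$.

Whether a couple is sound does not depend on the mark of its own man. So the expected number of unsound cut couples is exactly $\delta$ times the expected number of all unsound couples.
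\end{proof}

\section{The entropy calculation}\label{appEntropy}

This appendix proves Proposition~\ref{propEntropy}. Nothing here is conditioned on $\cE$.

Let $\cF$ record $\theta$, the marks, the set $V_1$, and the identities and lists of all agents who are not free. It determines the cuts, and no free agent is cut. Given the marks and the lists of a candidate set $V_1$, the only condition on an agent outside that set is to have no edge to $V_0$ in $G_k$. This is a separate condition on each list. So, given $\cF$, the free agents have independent lists, each with a law at most twice its original law. In particular, conditionally on $\cF$ and all other lists, a free agent is adjacent in $G_K$ to any given agent with probability at most
\[ \zeta=\frac{2CK^4}{\min(a,b)}=o(1). \]

Let $m$ be a free man, and consider the cut market with $m$, and possibly other agents, removed. A remaining woman is \emph{available} to $m$ if she is free, is adjacent to $m$ in $G_K$, and all her edges that she prefers to $m$ lie in $X_L$. Let $T_m$ be the position of the first available woman on $m$'s list when only $m$ is removed, with $T_m=\infty$ if there is none. Define
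\[ S_m(t)=\P(T_m\ge t\mid\cF,\text{ the list of }m). \]
Define $T_w$ and $S_w$ symmetrically, using the man-proposing procedure.

For a pair $e=(m,w)$ of free agents, remove both from the cut market. Let $A_e$ be the event that no woman whom $m$ prefers to $w$ is available to him. Let $A_e'$ be the symmetric event for $w$.

\begin{lemma}\label{lemGood}
If $e=(m,w)$ is good, then $A_e$ and $A_e'$ hold, $T_m\le t_e$, and $T_w\le s_e$.
\end{lemma}

\begin{proof}
With $e$ cut, $m$ has no offer in round $L$ and $w$ is exhausted. By Lemma~\ref{lemDA}(b), removing $m$ changes nothing else up to that round. So no woman whom $m$ prefers to $w$ is available to him. Removing $w$ as well only reduces rejections, which gives $A_e$. Restoring $w$'s full list instead only increases rejections. She is then available to $m$, which gives $T_m\le t_e$. The other two claims are symmetric.
\end{proof}

Let $N_e$ be the set of agents within distance $2L+2$ of $m$ or $w$ in $G_K$. Write $\P_e$ and $\E_e$ for conditioning on $\cF$ and on the lists of $m$ and $w$.

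\begin{lemma}\label{lemHarris}
For a pair $e=(m,w)$ of free agents,
\[ \P_e(A_e\cap A_e')\le S_m(t_e)\,S_w(s_e)+4\zeta\,\E_e|N_e|^2. \]
\end{lemma}

\begin{proof}
Reveal the lists of the other free agents $v_1,v_2,\ldots$ one at a time. Let $\E_i$ denote $\E_e$ further conditioned on the first $i$ of them. Let $\xi_i$ and $\xi_i'$ be the indicators that deleting $v_i$ from the market changes $A_e$ and $A_e'$, respectively. By Lemma~\ref{lemDA}(b), the presence of a man can only help $A_e$ occur and can only prevent $A_e'$. For a woman the directions are reversed.

The events with $v_i$ deleted do not depend on the list of $v_i$. So the $i$th martingale increments of the two indicators have conditional covariance
\[ -\Cov_{i-1}(\E_i\xi_i,\E_i\xi_i')\le\E_{i-1}\xi_i\cdot\E_{i-1}\xi_i'. \]

Both $\xi_i$ and $\xi_i'$ vanish unless $v_i\in N_e$. For that, $v_i$ must be adjacent to the corresponding neighborhood in the graph without $v_i$, which is a subset of $N_e$. Hence $\E_{i-1}\xi_i\le\zeta\,\E_{i-1}|N_e|$. Summing over $i$, and using Cauchy--Schwarz and Doob's $L^2$ inequality, we get
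\[ \P_e(A_e\cap A_e')-\P_e(A_e)\P_e(A_e')\le\zeta\,\E_e\Big[|N_e|\cdot\max_i\E_i|N_e|\Big]\le2\zeta\,\E_e|N_e|^2. \]

Next, $A_e$ does not depend on the list of $w$. Give her a fresh list from her conditional law. Then $A_e$ coincides with $\{T_m\ge t_e\}$, unless she lands within distance $2L+2$ of $m$. By the same adjacency bound, $\P_e(A_e)\le S_m(t_e)+\zeta\,\E_e|N_e|$. Likewise, $\P_e(A_e')\le S_w(s_e)+\zeta\,\E_e|N_e|$. Combining the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propEntropy}]
For a free agent $v$, let $H_v(t)=\min(h,-\ln S_v(t))$, so that $S_v\exp(H_v)\le1$. For $e=(m,w)$, let $H_e=H_m(t_e)+H_w(s_e)$. Both $H_e$ and $c_e$ are determined by $\cF$ and the two lists. By Lemmas~\ref{lemGood} and~\ref{lemHarris},
\[ \E\sum_{e\text{ good}}\exp(\lambda+H_e-c_e)\le\exp(\lambda)Z(c)+4\zeta\exp(\lambda+2h)\,\E\sum_{e\in G_K}|N_e|^2\le(1+o(1))n. \]
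Here $\sum_{e\in G_K}|N_e|^2\le\sum_m|B_K(m,2L+3)|^3$, which has expectation $O(n)$ by Lemma~\ref{lemLocal}. Since $\exp(y)\ge1+y$ and $c\ge0$, we obtain
\begin{equation}\label{eqGibbs}
\E c(\nu)\ge(1+\lambda)(n-D)-n+\E\sum_{e\text{ good}}H_e-o(n).
\end{equation}

It remains to bound the last sum. For a free man $m$, let $U_m$ be uniform on $[S_m(T_m+1),S_m(T_m)]$ if $T_m$ is finite, and uniform on $[0,S_m(\infty)]$ otherwise. Then $U_m$ is uniform on $[0,1]$. For the other men, let $U_m$ be an independent uniform variable.

Each finite value of $T_m$ has conditional probability at most $\zeta$, because it requires a particular free woman to be adjacent to $m$. So if $m$ is in a good couple $e$, Lemma~\ref{lemGood} gives $S_m(t_e)\le S_m(T_m)\le U_m+\zeta$. Therefore
\[ \E\sum_{e\text{ good}}H_m(t_e)\ge\sum_m\E\min\big(h,-\ln(U_m+\zeta)\big)-hD=\big(1-\exp(-h)-o(1)\big)n-hD. \]
The same holds for the women. Substituting both bounds into \eqref{eqGibbs} completes the proof.
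\end{proof}

\end{document}
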